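\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ee}{{\rm e}}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\bp}{{\bf p}}
\newcommand{\head}[1]{\medskip\noindent{\it #1.}\ }
\begin{document}

\centerline{\Large\bf Magnetization in 2+1 dimensional QED}
\centerline{\Large\bf with Dynamical Photons}

\vspace{10mm}
{\footnotesize We determine the weak coupling limit of the de Haas-van Alphen effect in 2+1 dimensional QED on a torus with an ultraviolet cutoff. The Dirac sea, the Coulomb force and the quantized photons are all retained. We prove that the oscillating free energy converges to the infimum of an explicit functional of a local filling factor. The one-loop formula is correct at all fillings if and only if the temperature is at least an explicit critical value. Below this value the oscillations persist with a different shape and amplitude, which we obtain in closed form for weak magnetic fields.}
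\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}
The magnetization of a degenerate Fermi gas oscillates as Landau levels pass through the Fermi energy. This de Haas-van Alphen effect is especially strong in two space dimensions, where the levels are flat. Planar Dirac fermions and planar gauge fields both occur in effective theories of condensed matter, and 2+1d QED is the simplest theory containing the two.

Andersen and Haugset \cite{ah} found the oscillations in the one-loop effective action of this theory. They omitted virtual photons, regarded this as the weak coupling limit, and named radiative corrections and slowly varying fields as open problems. Sharapov, Gusynin and Beck \cite{sgb} gave the Lifshitz-Kosevich form of the one-loop result and included a level width. Proofs exist for non-interacting electrons in periodic structures \cite{rig}. Interactions have been included through approximate self-energies \cite{fritz}, and recently by Wang \cite{wang} through bosonization of a translation invariant Fermi liquid.

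It has long been known that the magnetization acts back on the electrons \cite{shoen}. In mean field theory this leads to the domains of Condon \cite{condon} and the periodic structures of Azbel \cite{azbel}. Coulomb forces in high Landau levels are screened \cite{ag} and produce stripes through exchange \cite{kfs}. In weakly coupled 2+1d QED, Dumitrescu and Maldacena \cite{dm} have found that magnetic attraction destabilizes the uniform flavour polarized state of a partly filled higher level. They left the true ground state undetermined.

Here we consider the fully interacting version of the system of ref.~\cite{ah} and let $e\to0$ at fixed density and magnetic field. The number of filled levels then grows like $1/e$. The oscillating part of the free energy density is of order $e^2$, and we determine it up to an error $o(e^2)$, without truncating perturbation theory or assuming a uniform state. The main results are eqs.~(\ref{main}) and (\ref{mag}), together with the sharp criterion (\ref{tc}). They show that at low temperature the one-loop magnetization is not the weak coupling limit. The magnetic mechanism is that of refs.~\cite{shoen,condon,azbel,dm}. The limiting formula, and its proof from the quantized theory, are to our knowledge new.

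Section 2 defines the model. Section 3 treats the fermions in slowly varying classical fields, and section 4 includes the photons. The magnetization and its limits are discussed in section 5, and we conclude in section 6.

\section{Dirac Equation and the Hamiltonian}
{\it Landau levels.} We work on a square torus of area $\Omega$ with $d=eB\Omega/2\pi$ flux quanta. The Dirac Hamiltonian is
\begin{equation}
h=\sigma_1\Pi_1+\sigma_2\Pi_2+m\sigma_3,\qquad [\Pi_1,\Pi_2]=ieB,\qquad m>0.
\end{equation}
It acts on $\mathbb C^2\otimes\ell^2(\mathbb N)\otimes\mathbb C^d$, where $(\Pi_1+i\Pi_2)|n\rangle=\sqrt{2eBn}\,|n-1\rangle$. Its eigenvalues are $E_n=\sqrt{m^2+2eBn}$ for $n\ge0$ and $-E_n$ for $n\ge1$. The positive energy spinors are $(c_n|n\rangle,s_n|n-1\rangle)$, with $c_n^2+s_n^2=1$ and $2c_ns_n=v_n\equiv\sqrt{2eBn}/E_n$.

A plane wave factorizes into a cyclotron part and a magnetic translation on $\mathbb C^d$:
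\begin{equation}\label{fact}
\ee^{iq\cdot x}=\ee^{iq\cdot\xi}\otimes{\cal T}_q,\qquad
\xi=\frac{(-\Pi_2,\Pi_1)}{eB},\qquad
{\cal T}_q{\cal T}_{q'}=\ee^{iq\times q'/2eB}\,{\cal T}_{q+q'}.
\end{equation}
Hence $\Tr{\cal T}_q=0$ unless $q\in eB\sqrt\Omega\,\mathbb Z^2$.

\head{The Hamiltonian}
Let $P$ project on the levels of both signs with $2eBn\le\Lambda^2$, and let $\widehat O$ denote the second quantization of $POP$. In the Coulomb gauge
\begin{equation}\label{ham}
H=\widehat h-E_{\rm vac}+H_\gamma+e\,\widehat{\sigma\cdot A}
+\frac{\chi e^2}{2}\int :\!A^2\!:\,+\sum_q\lambda_q\,\rho_q^\dagger\rho_q ,
\end{equation}
where $\rho_q=\widehat{\ee^{-iq\cdot x}}$, $\lambda_q=e^2/2\Omega q^2$, and
\[
H_\gamma=\sum_q|q|a_q^\dagger a_q,\qquad
A=\sum_q\frac{\epsilon_q(a_q\ee^{iq\cdot x}+{\rm h.c.})}{\sqrt{2\Omega|q|}},\qquad
\chi=\frac{\Lambda^2}{4\pi\sqrt{\Lambda^2+m^2}}.
\]
The sums run over $0<|q|\le\Lambda$, and $\epsilon_q$ is a real transverse unit vector. The term with $\chi$ is the counterterm that cancels the photon mass generated by the cutoff. The constant $E_{\rm vac}$ is the energy of the filled negative levels. Its renormalized value contributes only $O(e^2)$ to the magnetization \cite{ah}, which is below our accuracy.

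We add $\rho\Omega=\nu d$ particles to the filled negative levels, with a uniform neutralizing background. The free energy in this sector is $F=-T\log\Tr\ee^{-H/T}$. We define
\begin{equation}
k_F^2=4\pi\rho,\quad \mu^2=k_F^2+m^2,\quad v=\frac{k_F}{\mu},\quad
\omega=\frac{eB}{\mu},\quad R=\frac{k_F}{eB},\quad g=\frac{2\mu\rho}{B^2}.
\end{equation}
Thus $\omega$ is the level spacing at the Fermi energy and $R$ is the cyclotron radius. Note that $g$ does not contain $e$.

\head{The limit}
We put $T=\tau\omega$ and $\Omega=L^2R^2$, and let $e\to0$ at fixed $m$ and $\Lambda$. The parameters $(B,\rho,L,\tau)$ stay in a compact set on which $B,\rho>0$, $\tau\ge0$ and $k_F<\Lambda<Lk_F/4$. Positive constants $c,C$ and all error terms are uniform on this set. We may therefore assume $\tau>0$ and reach $\tau=0$ by continuity.

We have $\Omega\sim e^{-2}$, $d\sim e^{-1}$ and $\omega d=L^2k_F^2/2\pi\mu$, so the task is to find $F$ up to $o(1)$. We write $\ell=\log(1/e)$, so that $\sum_q\lambda_q\le Ce^2\ell$. The Hilbert-Schmidt norm is $\|\cdot\|_2$.

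\head{Three elementary estimates}
(i) The particle density of each retained level is at most $Ce$ at every point. Indeed, by eq.~(\ref{fact}) its non-constant Fourier components have $|q|\ge Lk_F>4\Lambda$. They carry the Laguerre factor $\ee^{-y/2}L_n(y)$ with $y=q^2/2eB$. This is exponentially small because $|L_n(y)|\le\ee^{2\sqrt{ny}}$.

(ii) Let $Q\le P$ be the spectral projection of $h$ on an interval, and let $\psi$ be a normalized eigenvector whose energy lies inside it, at distance $y$ from the nearer end. Since $\|[h,\ee^{iq\cdot x}]\|=|q|$,
\begin{equation}\label{leak}
\|(1-Q)\ee^{iq\cdot x}\psi\|\le\min(1,|q|/y),\qquad
\|(1-Q)\ee^{iq\cdot x}Q\|_2^2\le C|q|\Omega .
\end{equation}

(iii) Let $\zeta$ be a smooth, real, radial, normalized bump of radius $e^{-1/2}$. The coherent state $|x,\bp\rangle$ has the wave function $\zeta(y-x)\ee^{i\bp\cdot(y-x)}$, multiplied by the straight Wilson line from $x$ to $y$. With the measure $d^2x\,d^2\bp/(2\pi)^2$, the projections on these states integrate $1$, $\bp$ and $f(x)$ to $1$, $\Pi$ and $f*\zeta^2$. A product of $j$ components of $\Pi-\bp$ applied to $|x,\bp\rangle$ has norm $O(e^{j/2})$. Applying this to $(\Pi^2-\bp^2)^2$ gives
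\begin{equation}\label{tail}
{\rm tr}\,\langle x,\bp|P|x,\bp\rangle\le C\min\big(1,\,e^2(|\bp|-\Lambda)^{-4}\big),\qquad|\bp|>\Lambda .
\end{equation}

\section{The Effective Action in Slowly Varying Fields}
In this section the gauge field is static and classical. It will later be summed over, so we need estimates that are uniform in its amplitude.

\head{The one-loop functions}
Let $G_T(E)=-T\log(1+\ee^{-E/T})$ and $x_l=2\pi^2l\tau$. The Lifshitz-Kosevich function is
\begin{align}
p(s)&=\frac{s^2}{2}+\sum_{j\ge0}\big[G_\tau(j+\tfrac12-s)+G_\tau(j+\tfrac12+s)\big]\nonumber\\
&=\frac1{24}-\frac{\pi^2\tau^2}{6}+\sum_{l\ge1}\frac{(-1)^l}{2\pi^2l^2}\,\frac{x_l}{\sinh x_l}\cos2\pi ls ,\label{p}
\end{align}
where the second line follows by Poisson summation. It is even and periodic, and $|p'|\le\frac12$. Since $s^2/2-p$ is convex, Legendre duality gives its counterpart at fixed density:
\begin{equation}\label{u}
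u(z)=\max_s\big[p(s)-\tfrac12(s-z)^2\big],\qquad
p(s)=\min_z\big[u(z)+\tfrac12(z+s)^2\big].
\end{equation}
The function $u$ has period one, and $u+z^2/2$ is convex. At $\tau=0$ we have $u(z)=\frac12\{z\}(1-\{z\})$, where $\{z\}$ is the fractional part.

\head{Soft fields}
We call a momentum soft if $|q|\le\delta\equiv e^{0.72}$, and hard otherwise. Let $W=U+\sigma\cdot\alpha$ have only soft Fourier components $W_q$, with $\alpha$ transverse and of mean zero. We use the variables $X=x/R$ and $k=qR$, and write $\langle\cdot\rangle_L$ for the average over $X$. We put
\[
U=\omega\varphi,\qquad v\alpha=\omega\beta,\qquad
r^2=1+\sum_k(1+k^2)(|\varphi_k|^2+|\beta_k|^2),\qquad t=er .
\]
Then $\int\|W(x)\|^2\le Ct^2\Omega\le Cr^2$ and $\|W\|\le\sum_q\|W_q\|\le Ct\sqrt\ell$.

Let $n_F=\nu-\{\nu\}$, $\mu_0=(E_{n_F-1}+E_{n_F})/2$ and $h_0=h-\mu_0$. Split $P=P_++P_-$ according to the sign of $h_0$. The static effective action is
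\begin{equation}
\Gamma(\varphi,\beta)=\Tr G_T(h_0+W)-\Tr(h_0+U_0)P_-+\frac\chi2\int\alpha^2 ,
\end{equation}
with all operators compressed to the range of $P$.

Suppose first that $r\le e^{-0.95}$, so that $e\le t\le e^{0.05}$. Choose $\eta=t^{0.70}$ and $\eta'=t^{0.68}$. With margins that are powers of $e$,
\begin{equation}\label{scales}
\delta,\ t\sqrt\ell\ \ll\ \eta\ \ll\ \eta',\qquad \eta'^3\ll t^2 .
\end{equation}
We split $G_T=G_\eta+\widetilde G$ into a smooth and an oscillating part.

\head{The smooth part}
Let $S=P/(h_0-i\varpi)$ be the propagator at the Matsubara frequencies $\varpi\in\pi\eta(2\mathbb Z+1)$. Since $\|SW\|\ll1$, the expansion of $\Tr G_\eta(h_0+W)$ in powers of $W$ converges. By (i), $\|SW\|_2^2\le Cr^2/|\varpi|$. The terms beyond second order therefore sum to $O(r^2\|W\|/\eta)=o(r^2)$.

Only $U_0$ contributes at first order. Pairing the levels $n_F+j$ and $n_F-1-j$ shows that this term is $U_0\Tr P_-+O(t\eta^2\Omega)$, and the error is $o(r^2)$.

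By eq.~(\ref{fact}) the second order term is
\begin{equation}\label{second}
\frac\eta2\sum_\varpi\sum_q\Tr\big[SW_q^\dagger\,\ee^{-iq\cdot x}S\,\ee^{iq\cdot x}W_q\big].
\end{equation}
Put $\kappa_\varpi^2=\Omega/(|\varpi|+\varpi^2)$. Then $\|S\|_2\le C\kappa_\varpi$ and
\[
\|[S,\ee^{iq\cdot x}]\|_2\le C(\delta/\eta+\sqrt\delta)\,\kappa_\varpi .
\]
Here we used the resolvent identity within the range of $P$, and eq.~(\ref{leak}) for the blocks connecting $P$ and $1-P$. Dropping the exponentials in eq.~(\ref{second}) thus costs at most $Cr^2\ell(\delta/\eta+\sqrt\delta)=o(r^2)$.

What remains is second order perturbation theory for the constant matrices $W_q$. The matrix $\sigma\cdot\epsilon_q$ changes $n$ by one. For large $n$ its squared matrix elements sum to $v_n^2/2$ within a band and to $1-v_n^2/2$ between the bands. The level sums are Riemann sums with the density of states $\Omega E/2\pi$. Up to $o(\Omega\|W_q\|^2)$, each $q$ gives
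\begin{align*}
&-\frac{\Omega\mu}{4\pi}\Big(|U_q|^2+\frac{v^2}{2}|\alpha_q|^2\Big)
-\frac{\Omega|\alpha_q|^2}{8\pi}\int_\mu^{\sqrt{\Lambda^2+m^2}}\Big(1+\frac{m^2}{E^2}\Big)dE\\
&\qquad=-\frac{\Omega\mu}{4\pi}|U_q|^2-\frac{\chi\Omega}{2}|\alpha_q|^2 .
\end{align*}
The last term cancels the counterterm. The other sums to $-\frac12\omega d\langle\varphi^2\rangle_L$.

\head{The oscillating part}
We have $|\widetilde G'(E)|\le\ee^{-|E|/\eta}$, and $\widetilde G$ vanishes at infinity. Call the levels with $|E_n-\mu_0|\le\eta'$ the shell. We switch off, linearly in a parameter, the matrix elements of $W$ between the shell and its complement.

An eigenvector with eigenvalue in $[-\eta'/2,\eta'/2]$ has a component $O(\|W\|/\eta')$ outside the shell. Its eigenvalue therefore moves at a rate $O(\|W\|^2/\eta')$. The other eigenvalues contribute less than any power of $e$. The sum of $|\widetilde G'|$ over the spectrum is $O(\eta\Omega)$. Restricting $\Tr\widetilde G(h_0+W)$ to the shell hence costs $O(r^2\ell\,\eta/\eta')=o(r^2)$.

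We now represent $|n\rangle$ by $\ee^{in\theta}$ and compare with a chiral fermion on the Fermi circle, a picture which also underlies ref.~\cite{wang}:
\begin{equation}\label{model}
h_*=\omega\big[-i\partial_\theta-n_F+\tfrac12+{\sf w}(\theta)\big]
\quad\mbox{on }L^2(S^1)\otimes\mathbb C^d .
\end{equation}
The matrix ${\sf w}(\theta)$ is obtained by the replacement $\ee^{ik\cdot X}\to{\cal T}_{k/R}$ in
\[
w(X,\theta)=\varphi(X+{\bf n})+\beta(X+{\bf n})\cdot\partial_\theta{\bf n},
\qquad{\bf n}=(\sin\theta,\cos\theta).
\]
The restriction to the shell applies to $h_*$ as well.

Within the shell, $E_n-\mu_0=\omega(n-n_F+\frac12)+O(\eta'^2)$. Freezing $c_n$ and $s_n$ at $n=\nu$ costs $O(\eta')$ and turns $\sigma$ into $v\,\partial_\theta{\bf n}$. Moreover $|\sqrt n-\sqrt\nu|\le|n-\nu|/\sqrt\nu$, so that $\xi-R{\bf n}$ is bounded by $C(|n-\nu|+1)$; we extend $\xi$ by zero to $n<0$. Conjugation with $\ee^{isk\cdot{\bf n}}$, $0\le s\le1$, changes $n$ by at most $|k|$ in norm. For $n$ in the shell, Duhamel's formula then gives
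\[
\|(\ee^{iq\cdot\xi}-\ee^{ik\cdot{\bf n}})|n\rangle\|\le C|q|\,(|n-\nu|+|k|+1)\le C|k|\eta' .
\]
The soft ${\cal T}_q$ are mutually orthogonal, so these errors add in quadrature. If $N_s\le C\eta'\Omega$ is the dimension of the shell, the two shell matrices differ by at most $C\sqrt{N_s}(\eta'^2+t\eta')$ in Hilbert-Schmidt norm. In trace norm they differ by $O(\eta'^3\Omega)=o(r^2)$. As $|\widetilde G'|\le1$, the same bound holds for the two traces of $\widetilde G$.

The operator (\ref{model}) is exactly solvable. Let ${\cal U}$ be the ordered exponential of $-i\int_0^{2\pi}{\sf w}\,d\theta$, with eigenvalues $\ee^{-2\pi iy_l}$, $l=1,\dots,d$. The spectrum of $h_*$ is $\omega(j+\frac12+y_l)$ with $j\in\mathbb Z$. Since $\widetilde G$ is even, $\Tr\widetilde G(h_*)$ equals $\omega\sum_lp(y_l)$ minus the same expression at temperature $\eta$. By eq.~(\ref{p}) the latter is independent of $W$ up to exponentially small terms.

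We subtract the case $W=0$, treated with the same $\eta$ and $\eta'$. Direct summation gives $\Gamma(0,0)=\omega d\,p(0)+o(1)$, and we obtain
\begin{equation}\label{holo}
\Gamma=\omega\sum_{l=1}^dp(y_l)-\frac{\omega d}{2}\langle\varphi^2\rangle_L+o(r^2).
\end{equation}

\head{Bounded fields}
Let $w_0(X)$ be the average of $w$ over $\theta$. With a suitable phase for the transverse amplitude $\beta_k$, its Fourier coefficients are $J_0(|k|)\varphi_k+J_1(|k|)\beta_k$.

By Duhamel's formula, removing the modes $|k|>k_1$ changes ${\cal U}$ by at most $Cr\sqrt d/k_1$ in Hilbert-Schmidt norm. For the remaining modes the phases in eq.~(\ref{fact}) tend to one. The Dyson series then gives $d^{-1}\Tr{\cal U}^j-\langle\ee^{-2\pi ijw_0}\rangle_L\to0$ for each integer $j$. Inserting this in eqs.~(\ref{p}) and (\ref{holo}) we find, uniformly for bounded $r$,
\begin{equation}\label{gamma}
\Gamma(\varphi,\beta)=\omega d\,\big\langle p(w_0)-\tfrac12\varphi^2\big\rangle_L+o(1).
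\end{equation}

\head{Large fields}
For $r>e^{-0.95}$ we need only a lower bound at $\varphi=0$, and we use the coherent state method \cite{lieb}. Up to $O(T\Omega)$, $\Tr G_T(h_0+W)$ is the minimum of $\Tr\gamma(h_0+W)$ over $0\le\gamma\le P$.

Replacing $\alpha$ by $\alpha*\zeta^2$ costs $O(\Omega t\delta/\sqrt e)$. By (iii) the trace is then a phase space integral, weighted by the matrix $0\le\langle x,\bp|\gamma|x,\bp\rangle\le1$. By eq.~(\ref{tail}) the region $|\bp|>\Lambda$ contributes $O(\sqrt e\,\Omega(1+t))$. With $E(\bp)=\sqrt{\bp^2+m^2}$, the rest is at least
\[
-\int d^2x\int_{|\bp|<\Lambda}\frac{d^2\bp}{(2\pi)^2}
\Big[E(\bp+\alpha)+\mu_0+\big(\mu_0-E(\bp+\alpha)\big)_+\Big].
\]
At $\alpha=0$ this equals $\Tr h_0P_-+O(e\Omega)$. The $\bp$-integral of the last term is largest at $\alpha=0$, where the whole Fermi disc lies inside the cutoff.

The $\bp$-integral of the first term is a radial function of $\alpha$. Since $\nabla^2E=1/E+m^2/E^3$ decreases with $|\bp|$, the Laplacian of this function is largest at $\alpha=0$, where it equals $2\chi$. The function therefore exceeds its value at the origin by at most $\chi\alpha^2/2$, which the counterterm compensates.

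Thus $\Gamma\ge-Ce^{0.22}\Omega(1+t)=-o(r^2)$. Together with eq.~(\ref{holo}) this proves
\begin{equation}\label{coer}
\Gamma(0,\beta)\ge-C-o(1)\,r^2\qquad\mbox{for every soft }\beta .
\end{equation}

\section{Photons and the Free Energy}
We now return to the Hamiltonian (\ref{ham}). The soft modes turn out to act as classical fields, while the hard modes add a term that does not oscillate.

Let $H_F=\widehat h_0-\Tr h_0P_-$ be the energy of particles and holes relative to $P_-$, and let ${\cal N}\le CH_F/e$ be their number. In our sector $\widehat h-E_{\rm vac}$ differs from $H_F$ by a constant, which we omit until the end of the section. Let $H_s$ be the Hamiltonian with only soft $q$ retained, $V_s$ its Coulomb term and $F_s$ its free energy. We first show that
\begin{align}
F_s&=\omega d\,\inf_\beta\sup_\varphi{\cal F}+o(1),\label{soft}\\
{\cal F}&=\sum_{k\ne0}\frac{k^2}{2g}\Big(\frac{|\beta_k|^2}{v^2}-|\varphi_k|^2\Big)
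+\big\langle p(w_0)-\tfrac12\varphi^2-\{\nu\}\varphi\big\rangle_L .\nonumber
\end{align}
The first sum is $\int[(\nabla\times\alpha)^2-(\nabla U)^2]/2e^2$ in units of $\omega d$. Since $p$ is bounded, only bounded $r$ matters in the extrema. Since $p$ is Lipschitz, restricting them to soft modes changes the value by $o(1)$.

\head{Soft modes, lower bound}
We follow the idea of Hepp and Lieb \cite{hl} that a few photon modes may be treated classically. We keep a fraction $\varepsilon$ of the soft photon energy and discard the electric energy in the rest. The zero point energy lost is $O(\Omega\delta^3)=o(1)$, and removing the normal ordering costs $O(\delta)$.

Apart from $\varepsilon H_\gamma$, the operator that remains is a function of the commuting amplitudes of $\alpha=eA$. By the Golden-Thompson inequality, $F_s$ is at least the infimum over $\alpha$ of its fermionic free energy, plus the free energy of $\varepsilon H_\gamma$. The latter is $O(T)$ for fixed $\varepsilon$.

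For any soft $U$, completing the square gives
\[
V_s\ge\widehat{(U-U_0)}-\frac1{2e^2}\int(\nabla U)^2 .
\]
In our sector $\widehat{U_0}=U_0(\Tr P_-+\{\nu\}d)$, and the canonical trace is at most the grand canonical one. The fermionic free energy is thus bounded below in terms of $\Gamma(\varphi,\beta)$ for every $\varphi$.

Large $\beta$ are excluded by taking $\varphi=0$ and using eq.~(\ref{coer}), because the magnetic energy is at least $c(r^2-1)$. For bounded $\beta$ we use eq.~(\ref{gamma}) and optimize $\varphi$. Letting $e\to0$ and then $\varepsilon\to0$ gives the lower bound in eq.~(\ref{soft}).

\head{Soft modes, upper bound}
Fix a $\beta$ with finitely many modes and put the photons in the corresponding coherent state. Put the fermions in the canonical Gibbs state of $h_0+W$. Here $U-U_0$ is chosen to maximize the canonical free energy minus $\int(\nabla U)^2/2e^2$. Stationarity gives $U_q=2\lambda_q\langle\rho_q\rangle$. The trial free energy is therefore this maximum, plus the classical magnetic energy and counterterm, plus $\sum_{\rm soft}\lambda_q{\rm Var}\,\rho_q$.

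Canonical partition functions of free fermions are elementary symmetric functions, so by Newton's inequalities they are log-concave in the particle number. Our particle number is then the most probable one for some $U_0$. Consequently the canonical free energy equals the maximum over $U_0$ of the grand canonical expression, up to $O(T\log\Omega)$. That expression is concave in $\varphi$. By eq.~(\ref{gamma}) it is smaller on a large sphere of fixed $r$ than at $\varphi=0$. The maximizer thus has bounded $r$, and we obtain $\omega d\sup_\varphi{\cal F}+o(1)$.

It remains to bound the variances. Newton's inequalities also show that distinct occupation numbers have non-positive covariance. Each row of the covariance matrix sums to zero. The absolute values of its entries therefore sum to $2\Tr\gamma(1-\gamma)$, where $\gamma$ is the one-body density matrix. With eq.~(\ref{leak}),
\[
{\rm Var}\,\rho_q\le\|(1-\gamma)^{1/2}\ee^{-iq\cdot x}\gamma^{1/2}\|_2^2+C\,\Tr\gamma(1-\gamma)
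\le C(|q|\Omega+\langle{\cal N}\rangle).
\]
Comparison with a free ground state gives $\langle H_F\rangle\le C+C(\|W\|+T)\Omega\le C\sqrt\ell/e$. Also ${\cal N}\le C\sqrt e\,\Omega+H_F/\sqrt e$. Hence $\sum_{\rm soft}\lambda_q{\rm Var}\,\rho_q=O(\delta+\sqrt e\,\ell^{3/2})$, and eq.~(\ref{soft}) follows.

\head{The local filling factor}
We insert the second of eqs.~(\ref{u}) in ${\cal F}$, which introduces a field $z(X)\in L^2$. The resulting functional is continuous, concave in $\varphi$, and convex and coercive in $z$. These are the hypotheses of the minimax theorem \cite{et}, so $\sup_\varphi$ and $\inf_z$ may be interchanged.

The constant $\varphi_0$ enforces $\langle z\rangle_L=\{\nu\}$. For $k\ne0$ we must extremize
\[
\frac{k^2}{2gv^2}|\beta_k|^2-\frac12\Big(1+\frac{k^2}{g}\Big)|\varphi_k|^2
+\frac12|z_k+J_0\varphi_k+J_1\beta_k|^2 ,
\]
which gives $|z_k|^2/2(1+K)$ with
\begin{equation}\label{K}
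K(k)=g\left[\frac{v^2J_1(|k|)^2}{k^2}-\frac{J_0(|k|)^2}{k^2+g}\right]>-1 .
\end{equation}
Shifting $z$ by $n_F$ we find $\inf\sup{\cal F}=\frac12\{\nu\}^2+\Phi(\nu)$, where
\begin{equation}\label{Phi}
\Phi(\nu)=\inf_{\langle z\rangle_L=\nu}
\Big[\langle u(z)\rangle_L+\frac12\sum_{k\ne0}\frac{|z_k|^2}{1+K(k)}\Big],
\qquad k\in\frac{2\pi}{L}\mathbb Z^2 .
\end{equation}
For free fermions only $\varphi_0$ is present, and the same calculation gives $\frac12\{\nu\}^2+u(\nu)$.

\head{Stability}
In the lower bound we may also set aside $\varepsilon H_F$ and $V_s$, and apply eq.~(\ref{coer}) to $\beta/(1-\varepsilon)$. This leaves an uncancelled term $-C\varepsilon r^2$, which the magnetic energy absorbs for small fixed $\varepsilon$. Let ${\cal E}=H_F+H_\gamma$, and let $H(0)$ be $H_s$ plus the energy of free hard photons. Then
\begin{equation}\label{stab}
H(0)\ge c\,{\cal E}+V_s-C .
\end{equation}
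Now $T\log\Tr\ee^{-c{\cal E}/2T}\le C$. By the Gibbs variational principle, any Hamiltonian that obeys eq.~(\ref{stab}) and has free energy at most $C$ has a Gibbs state with
\begin{equation}\label{apriori}
\langle{\cal E}+V_s\rangle\le C .
\end{equation}

\head{Hard modes, negligible terms}
For $\Sigma=1$ or $\sigma\cdot\epsilon_q$, write $\widehat{\Sigma\ee^{-iq\cdot x}}=D_q+Z_q$. The operator $D_q$ is the second quantization of $O_q=P_+\Sigma\ee^{-iq\cdot x}P_-$, and it creates a pair.

Let $\psi,\psi'$ be any spinor components of the fields that annihilate particles or holes. By (i) they are bounded. The part of $\psi$ with excitation energy below $\sqrt e$ has squared norm $O(\sqrt e)$, and the remaining part obeys $\int\psi^\dagger\psi\le H_F/\sqrt e$. For every state $\Psi$ and separation $y$ we therefore have
\begin{equation}\label{two}
\int d^2x\,\|\psi(x)\psi'(x+y)\Psi\|^2\le Ce^{-1/2}\langle H_F\rangle .
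\end{equation}

The operators $Z_q$ and $D_q^\dagger$ are sums of Fourier components of $\psi\psi'$ and $\psi^\dagger\psi'$. There is no constant term, since $\Tr{\cal T}_q=0$. For $\psi\psi'$ we use $\lambda_q\le Ce^4/\delta^2$, Parseval's identity and eq.~(\ref{two}). For $\psi^\dagger\psi'$ we use $\lambda_q\le Ce^4\ee^{-q^2}/(q^2+\delta^2)$ and extend the sum to all $q$. This majorant has a positive kernel in position space, with integral $O(e^2/\delta^2)$. Normal ordering gives a one-body term $O(e^2\ell\,{\cal N})$ and a two-body term to which eq.~(\ref{two}) applies. Altogether
\begin{equation}\label{small}
\sum_{\rm hard}\lambda_q\big(\|Z_q\Psi\|^2+\|D_q^\dagger\Psi\|^2\big)
\le C\Big(\frac{e^{3/2}}{\delta^2}+e\ell\Big)\langle H_F\rangle=o(1)\langle H_F\rangle .
\end{equation}
Since $[D_q^\dagger,D_q]=\|O_q\|_2^2+O({\cal N})$, it follows for any set of hard momenta that
\begin{equation}\label{pair}
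\sum\lambda_q\|D_q\Psi\|^2=\sum\lambda_q\|O_q\|_2^2+o(1)\langle H_F\rangle .
\end{equation}

For $\Sigma=1$, the number $X_C=\sum_{\rm hard}\lambda_q\|O_q\|_2^2$ is bounded by eq.~(\ref{leak}). By eqs.~(\ref{small}), (\ref{pair}) and the Schwarz inequality, the hard Coulomb term equals $X_C$ up to $o(1)({\cal E}+1)$. The coupling of hard photons to $Z_q$ is likewise bounded by $o(1){\cal E}$. The expectation of the hard counterterm is at most $Ce^2\delta^{-2}\langle H_\gamma\rangle+Ce\delta^{-1/2}\langle H_\gamma\rangle^{1/2}$ in absolute value, so it is negligible too.

The only hard terms left are $V_q=\sqrt{\lambda_q|q|}\,(a_q^\dagger D_q+{\rm h.c.})$ with $\Sigma=\sigma\cdot\epsilon_q$. For any set of hard momenta with $|q|\le\delta_1$ we claim that
\begin{equation}\label{ir}
\Big|\sum\langle V_q\rangle\Big|\le C\sqrt{\delta_1\langle{\cal E}\rangle}+o(1)\langle{\cal E}\rangle .
\end{equation}
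To see this, split $D_q=D_q'+D_q''$ according to whether the hole is in a positive or a negative level.

For $D_q'$ the squared Hilbert-Schmidt norm is $O(|q|\Omega)$ by eq.~(\ref{leak}), because $\sigma$ shifts the level index only by one. The term is bounded by $2\langle H_\gamma\rangle^{1/2}(\sum\lambda_q\|D_q'\Psi\|^2)^{1/2}$, and eq.~(\ref{pair}) holds for $D'_q$ as well.

For $D_q''$ the hole costs at least the energy $m$, so $\sum\|D_q''^\dagger\Psi\|^2\le C\Omega\langle H_F\rangle$. We combine this by the Schwarz inequality with
\[
\Omega\sum\lambda_q|q|\,\|a_q^\dagger\Psi\|^2\le C\delta_1+e^2\delta^{-2}\langle H_\gamma\rangle .
\]
This proves eq.~(\ref{ir}).

Fix a small $\delta_1>0$, and put $V=\sum_{|q|>\delta_1}V_q$ and $H(s)=H(0)+sV$ for $0\le s\le1$. By eq.~(\ref{ir}) with $\Lambda$ in place of $\delta_1$, both $H$ and $H(s)$ obey eq.~(\ref{stab}), uniformly in $\delta_1$. The Gibbs state of $H(0)$, used as a trial state, bounds their free energies. So eq.~(\ref{apriori}) holds for all of them. The variational principle, used in both directions, now gives
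\begin{equation}\label{red}
F=F(1)+X_C+O(\sqrt{\delta_1})+o(1),\qquad F(0)=F_s+o(1),
\end{equation}
where $F(s)$ is the free energy of $H(s)$.

\head{Hard modes, the two-loop term}
We compute $dF(s)/ds=\langle V\rangle$ from a virial identity. Constants may now depend on $\delta_1$. Let $\widetilde D_q$ be the second quantization of
\[
\widetilde O_q=\int_0^\infty dy\;\ee^{-y|q|}\,\ee^{-y|h_0|}O_q\,\ee^{-y|h_0|},
\]
and let $Y=\sum_{|q|>\delta_1}\sqrt{\lambda_q|q|}\,(a_q^\dagger\widetilde D_q-{\rm h.c.})$. Then $[{\cal E},Y]=V$.

Consider $I_q=\widehat{O\Sigma\ee^{-iq\cdot x}O'}$, with $O$ and $O'$ acting on the range of $P$. By (i) and Parseval's identity, $\sum I_q^\dagger I_q$ and $\sum I_qI_q^\dagger$ are at most $C\Omega^2\|O\|^2\|O'\|^2$. Hence $e^2\sum a_q^\dagger I_q$ and its adjoint are bounded by $C\|O\|\|O'\|(H_\gamma+1)^{1/2}$, also when bounded coefficients are inserted in the sum. The commutator of a fermion bilinear with $Y$ is an integral of such operators, so
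\[
\|[\widehat O,Y]\Psi\|\le C\|O\|\,\langle H_\gamma+1\rangle^{1/2}.
\]

In the Gibbs state of $H(s)$ we have $\langle[H(s),Y]\rangle=0$. Some terms of this commutator arise from commuting $Y$ with a fermion bilinear in the soft or hard interaction. By the Schwarz inequality and eq.~(\ref{apriori}), their total is at most
\[
C\Big(\sum_q\lambda_q\Big)^{1/2}\langle H_\gamma+V_s\rangle^{1/2}\langle H_\gamma+1\rangle^{1/2}=O(e\sqrt\ell).
\]
The other terms give
\[
\langle V\rangle+s\sum_{|q|>\delta_1}\lambda_q|q|\,\langle D_q^\dagger\widetilde D_q+{\rm h.c.}\rangle=o(1).
\]
We write $D_q^\dagger\widetilde D_q=\Tr O_q^\dagger\widetilde O_q+O({\cal N})+\widetilde D_qD_q^\dagger$. The second term contributes $O(e)$. The third contributes $o(1)$, by eq.~(\ref{small}) and $\sum\lambda_q\widetilde D_q\widetilde D_q^\dagger\le C$. Integration over $s$ yields
\begin{equation}\label{vir}
F(1)-F(0)=-\sum_{|q|>\delta_1}\lambda_q|q|\,\Tr O_q^\dagger\widetilde O_q+o(1).
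\end{equation}

The traces in $X_C$ and in eq.~(\ref{vir}) involve only piecewise continuous functions of $h$ and $h-\sigma\cdot q$. We evaluate them in the coherent states (iii). For almost every $\bp$, $\Pi$ may be replaced by $\bp$ in the limit, and eqs.~(\ref{leak}) and (\ref{tail}) justify dominated convergence. As $e\to0$ and then $\delta_1\to0$, the two contributions add up to $e^2\Omega f_2$, where
\begin{equation}
f_2=\frac12\int_{|q|<\Lambda}\frac{d^2q\,d^2\bp}{(2\pi)^4}\sum
\left[\frac{|\phi'^\dagger\phi|^2}{q^2}-\frac{|\phi'^\dagger\sigma\cdot\epsilon_q\phi|^2}{|q|(|q|+E'-E)}\right].
\end{equation}
The sum is over the occupied spinors $\phi$ (momentum $\bp$, energy $E$) and the empty spinors $\phi'$ (momentum $\bp-q$, energy $E'$) of the free gas at $B=T=0$. Both momenta lie below the cutoff. The constant $f_2$ depends only on $\rho$, $m$ and $\Lambda$.

\head{The free energy}
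Eqs.~(\ref{soft}), (\ref{red}) and (\ref{vir}) show that $F$ exceeds its value for free fermions by $e^2\Omega f_2+\omega d\,[\Phi(\nu)-u(\nu)]+o(1)$. At $T=0$ the free value is $d(\sum_{n<n_F}E_n+\{\nu\}E_{n_F})$, which we expand by the Euler-Maclaurin formula. As shown after eq.~(\ref{Phi}), its temperature dependence is that of $\omega d\,u(\nu)$. We have therefore proved that
\begin{equation}\label{main}
\boxed{\begin{aligned}
\frac F\Omega={}&\frac{\mu^3-m^3}{6\pi}-\frac{eB(\mu-m)}{4\pi}
+e^2f_2+\frac{e^2B^2}{24\pi}\Big(\frac1\mu-\frac1m\Big)\\
&+\frac{e^2B^2}{2\pi\mu}\,\Phi\Big(\frac{2\pi\rho}{eB}\Big)+o(e^2),
\end{aligned}}
\end{equation}
with $\Phi$ given by eqs.~(\ref{K}) and (\ref{Phi}). The cutoff appears only in $f_2$. The one-loop result is obtained by omitting $f_2$ and replacing $\Phi$ by $u$.

\section{Magnetization and the de Haas-van Alphen Oscillations}
On a torus the magnetic field changes by one flux quantum at a time. We therefore define the magnetization by
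\[
M=-\frac e{2\pi}\,(F_{d+1}-F_d)
\]
at fixed $e$, $\Omega$, $\rho$ and $T$. One flux quantum changes $B$ by $O(e)$ and lowers $\nu$ by $\Delta+o(1)$, where $\Delta=\pi/L^2$. The form (\ref{soft}) shows that $\Phi$ is continuous in all its parameters. Eq.~(\ref{main}) then gives
\begin{equation}\label{mag}
\boxed{M=\frac{e(\mu-m)}{4\pi}+\frac{e\rho}{\mu}\,\frac{\Phi(\nu)-\Phi(\nu-\Delta)}{\Delta}+o(e).}
\end{equation}
This is independent of the cutoff. The first term is the weak field magnetization of ref.~\cite{ah}. The second is periodic in $\nu=2\pi\rho/eB$ with period one.

The two terms of $K$ describe magnetic attraction and Coulomb repulsion. As a check, if the magnetic term is dropped, $(1+K)^{-1}-1$ becomes $gJ_0^2/[k^2+g(1-J_0^2)]$. This has the screened form found in ref.~\cite{ag}.

\head{Persistence of the oscillations}
Let $\kappa$ be the supremum of $K$ over the non-zero lattice momenta. We have $K>0$ whenever $|J_0|<v|J_1|$, and this holds on an interval of fixed length around each large zero of $J_0$. The gaps between the lengths of lattice vectors tend to zero, so $\kappa>0$ for all $g$, $v$ and $L$. Since $K\to0$ at infinity, the supremum is attained.

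With $c_\kappa=1/(1+\kappa)$, eq.~(\ref{Phi}) implies
\begin{equation}\label{bounds}
\inf_{\langle z\rangle_L=\nu}\big\langle u(z)+\tfrac12c_\kappa(z-\nu)^2\big\rangle_L\le\Phi(\nu)\le u(\nu).
\end{equation}
Thus $\Phi=\min u$ at the minima of $u$, and $\Phi>\min u$ at every other filling. By eqs.~(\ref{p}) and (\ref{u}), $u$ is never constant. The free energy of the interacting theory therefore oscillates for every $g$ and $\tau$.

\head{The critical temperature}
For $\tau>0$, eq.~(\ref{u}) gives $1+u''(z)=1/(1-p''(s))$ at $z=s-p'(s)$. By eq.~(\ref{p}), $1-p''$ is largest at $s=z=\frac12$, where it equals $1+2\sum_lx_l/\sinh x_l$. Hence $u''\ge-c_\kappa$ everywhere precisely when $\tau\ge\tau_c$, where $\tau_c>0$ is the unique root of
\begin{equation}\label{tc}
\boxed{2\kappa\sum_{l=1}^\infty\frac{2\pi^2l\tau_c}{\sinh(2\pi^2l\tau_c)}=1 .}
\end{equation}

For $\tau\ge\tau_c$, Jensen's inequality in eq.~(\ref{bounds}) gives $\Phi=u$. The one-loop magnetization is then the exact weak coupling limit.

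For $\tau<\tau_c$ we take $z=\nu+\varepsilon\cos k\cdot X$ with $K(k)=\kappa$. The functional changes by $\frac14\varepsilon^2[u''(\nu)+c_\kappa]+o(\varepsilon^2)$, which is negative for $\nu$ near a half-integer. So $\Phi<u$ there, while $\Phi=u$ at the minima of $u$. The one-loop free energy then has an oscillating error of the same order in $e$ as the oscillations themselves.

\head{Zero temperature}
At $\tau=0$ we have $u''=-1<-c_\kappa$ between the integers, so the same trial function applies at every non-integer filling. For a lower bound we use $u\ge c_\kappa u$ and the convexity of $u+z^2/2$ in eq.~(\ref{bounds}). The result is
\begin{equation}
\frac{\{\nu\}(1-\{\nu\})}{2(1+\kappa)}\le\Phi(\nu)<\frac{\{\nu\}(1-\{\nu\})}{2},\qquad\nu\notin\mathbb Z .
\end{equation}
In particular, a uniform filling of the top level is never optimal.

\head{Weak magnetic fields}
At small $k$,
\[
K=\frac{gv^2}{4}-1+\Big(\frac12+\frac1g-\frac{gv^2}{16}\Big)k^2+O(k^4).
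\]
Thus $K$ can be largest at $k\to0$ only if
\begin{equation}\label{weak}
gv^2\ge8+16/g ,
\end{equation}
which holds for all sufficiently small $B$. When it fails, the instability on a large torus sets in at a wavelength of order $R$.

The condition (\ref{weak}) is also sufficient. Put $x=k^2/4$ and $j=1-J_1^2/x\ge0$. Then $K(k)\le K(0)$ follows from
\[
\Big(2+\frac4g\Big)j\ge1-J_0^2+\frac{k^2J_0^2}{k^2+g}.
\]
For $x\ge1$ the left side is at least one, because $J_1^2\le\frac12$, and the right side is at most one. For $x\le1$ the alternating power series give
\[
j\ge x-\tfrac5{12}x^2,\qquad 1-J_0^2\le2x-\tfrac32x^2+\tfrac59x^3,\qquad 0\le J_0\le1-\tfrac12x .
\]
These imply $2j\ge1-J_0^2$ and $4j\ge k^2J_0^2$, as required.

Under condition (\ref{weak}), the lower bound (\ref{bounds}) therefore holds with $c_\kappa$ replaced by
\[
c_0=\frac4{gv^2}=\frac{\mu B^2}{2\pi\rho^2}.
\]
The infimum in that bound is attained by a $z$ that is constant on two parallel strips. As $L\to\infty$ the Fourier weight of this $z$ concentrates at $k=0$, where the bounded function $1/(1+K)$ tends to $c_0$. The bound is then saturated, uniformly in $\nu$:
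\begin{equation}\label{maxwell}
\lim_{L\to\infty}\Phi(\nu)={\rm conv}\big[u+\tfrac12c_0z^2\big](\nu)-\tfrac12c_0\nu^2 .
\end{equation}
Here conv denotes the convex envelope. This is the Maxwell construction for Condon domains \cite{condon}, now obtained from the quantized theory at every $\tau$.

At $T=0$ the right side of eq.~(\ref{maxwell}) is $\frac12c_0\{\nu\}(1-\{\nu\})$. In the sense of averages over any fixed interval of $\nu$, the oscillating term in eq.~(\ref{mag}) becomes
\begin{equation}
M_{\rm osc}=\frac{eB^2}{2\pi\rho}\Big(\frac12-\{\nu\}\Big),
\qquad\mbox{whereas}\qquad
M_{\rm osc}^{\rm one\ loop}=\frac{e\rho}{\mu}\Big(\frac12-\{\nu\}\Big).
\end{equation}
The one-loop amplitude stays constant as the field is reduced. The true amplitude decreases like $B^2$ and does not depend on the fermion mass.

\section{Conclusions}
We have obtained the weak coupling limit of the free energy and the magnetization of dense 2+1d QED with dynamical photons. The de Haas-van Alphen oscillations survive the interaction. The one-loop formula describes them exactly for $T\ge\tau_c\,eB/\mu$. At lower temperatures it must be replaced by the variational formula (\ref{Phi}), which we have solved for weak fields on a large torus.

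Two questions remain. First, we took $e\to0$ at fixed cutoff and fixed $L$. The limiting magnetization does not depend on the cutoff, but we have not shown that the cutoff and the finite volume can be removed before the coupling is sent to zero. Second, when condition (\ref{weak}) fails, we have not determined whether stripes or a two-dimensional pattern minimize eq.~(\ref{Phi}).

\end{document}
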